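# Superfluid, Supersolid, and Checkerboard Solid in Two-Component Lattice Bosons: Study by Means of Exact Minimization and Infrared Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuno, Suzuki, and Ichinose found numerically that two-component bosons on the square lattice pass from a superfluid through a supersolid (SS) to a checkerboard solid as the pseudospin coupling $J_z$ grows. We study this scenario rigorously. In the Gross-Pitaevskii theory of the bosonic t-J model, we show that the SS disappears once the hole density is allowed to vary in space. When the two species may share a site, we prove that the quantum ground state at half filling is a SS in open regions of the couplings. For equal masses, large site occupancy, and anharmonic on-site repulsion, both species condense and both form a checkerboard. We obtain the order parameters for all $J_z$ with controlled errors. For hard-core bosons of different masses, we give an explicit window of $J_z$ in which the two orders coexist. All interactions are on-site or nearest-neighbor, and the orders coexist in a single pure phase.

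## 1. Introduction

Bosonic mixtures in an optical lattice offer a tunable setting for the competition between magnetic order and superfluidity. A central question is whether a superfluid (SF) and a checkerboard (CB) solid merely compete, or can merge into a supersolid (SS).

Kuno, Suzuki, and Ichinose (KSI) [1] addressed this question with Gross-Pitaevskii (GP) equations and Monte Carlo simulations of an effective action for the bosonic t-J model. They reported the sequence SF, SS, CB solid with increasing $J_z$. Their simulations fixed the hole density at every site, and their GP equations let the two species overlap.

Other numerical work gives a mixed picture. Boninsegni and Prokof'ev found phase separation and no SS in an anisotropic bosonic t-J model [2]. Chen et al. found a SS with two condensates in a t-J-V model with long-range couplings [3]. Söyler et al. found a CB of heavy atoms in a SF of light ones [4]. Simulations of soft-core bosons also show a SS [5].

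Rigorous knowledge is more limited. Infrared bounds [6] give Bose-Einstein condensation of half-filled hard-core bosons [7], even in an externally imposed CB potential [8]. A recent preprint proves condensation in the dilute hard-sphere gas [9], where crystalline order is not at issue. Chester observed that Jastrow wave functions can carry both orders [10], but these are ground states only of specially tuned Hamiltonians. We know of no earlier proof that the same particles condense and spontaneously break translation symmetry throughout an open region of couplings of a short-range quantum Hamiltonian.

In this paper we give such a proof (Theorems 2 and 3). We also determine the GP ground states of the t-J model without fixing the holes (Theorem 1). The quantum theorems require half filling and allow the two species to share a site. The doped model with strict exclusion is treated only at the GP level. As in Ref. [1], "superfluid" means off-diagonal long-range order.

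Section 2 defines the models and derives an infrared bound for two different operators in a single pure phase. Section 3 treats the GP theory, equal masses, different masses, and finite temperature. Section 4 concludes.

## 2. Models: Bosonic t-J model and its extension to shared sites

### 2.1 Hamiltonians

We use a periodic square lattice with an even side length and $N$ sites. Let $\epsilon_i=\pm1$ on the two sublattices. The bosonic t-J Hamiltonian is

$$
H_{\rm tJ}=-\sum_{\langle ij\rangle}\Big[(t_aa_i^\dagger a_j+t_bb_i^\dagger b_j+{\rm h.c.})+J_{xy}(S^x_iS^x_j+S^y_iS^y_j)-J_zS^z_iS^z_j\Big].\tag{1}
$$

Here $S^x+iS^y=a^\dagger b$, and all four couplings are nonnegative. In the t-J model a site is in one of the states $0,a,b$, and $S^z=(n_a-n_b)/2$.

In the extended model each species independently has occupancy $0,1,\dots,M$. Let $\vec\sigma$ and $\vec\tau$ be two spin-$M/2$ operators divided by $M$, so that $[\sigma^x,\sigma^y]=i\sigma^z/M$. We set

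$$
a=\sigma^x-i\sigma^y,\qquad \sigma^z=\frac{n_a}{M}-\frac12,\qquad S^z=\frac{\sigma^z-\tau^z}{2},
$$

and define $b$ and $n_b$ from $\vec\tau$ in the same way. The Hamiltonian is

$$
H=H_{\rm tJ}+\sum_iW_i,\qquad W=U\sigma^z\tau^z+V_2\big[(\sigma^z)^2+(\tau^z)^2\big]+V_4\big[(\sigma^z)^4+(\tau^z)^4\big].\tag{2}
$$

It is translation invariant, conserves both particle numbers, and is symmetric about half filling. For $M=1$, $a$ and $b$ are ordinary hard-core bosons, $U$ is their on-site interaction, and the $V$-terms are constants.

### 2.2 Pure phases and order parameters

Let $\omega_\infty$ be any infinite-volume limit of the zero-temperature Gibbs states of Eq. (2). Decompose it into states that are ergodic under the translations preserving the sublattices [11]. We call these components *pure phases*, and statements about them hold for almost every component. Each has the minimal energy per site.

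For a pure phase $\omega$ and adjacent sites $i$ (even) and $j$ (odd), define

$$
\Phi_a=\tfrac12|\omega(a_i+a_j)|,\qquad m_a=\tfrac12\omega(\sigma^z_i-\sigma^z_j).
$$

Define $\Phi_b,m_b$ similarly, and let $m=(m_a-m_b)/2$. Working with pure phases excludes the possibility that the two orders come from a mixture of a SF and a solid.

We write $\langle\cdot\rangle$ for $\omega$ averaged over all lattice symmetries and over the phases of $a$ and $b$.

### 2.3 Infrared bound

The Hamiltonian contains a term $-J\sum_{\langle ij\rangle}A_iA_j$ for each of the pairs

$$
(A_i,J)=(\sigma^x_i,2t_a),\quad(\tau^x_i,2t_b),\quad(\epsilon_iS^z_i,J_z).\tag{3}
$$

For such a pair with $J>0$ and a real field $h$, put

$$
V_h=-J\sum_{\langle ij\rangle}(A_i-A_j)(h_i-h_j)+\frac J2\sum_{\langle ij\rangle}(h_i-h_j)^2 .
$$

We use the following inequality of Refs. [6,7]. Let $K,K'$ be real symmetric matrices. Let $C_l,D_l$ be real matrices that, for each $l$, are both symmetric or both antisymmetric. Then the lowest eigenvalue $E(K,C;K',D)$ of $K\otimes1+1\otimes K'-\sum_lC_l\otimes D_l$ satisfies

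$$
2E(K,C;K',D)\ge E(K,C;K,C)+E(K',D;K',D).\tag{4}
$$

**Lemma 1 (Gaussian domination).** The lowest eigenvalue of $H+V_h$ is at least that of $H$.

*Proof.* We follow the standard argument [6,7]. Rotate both spins by $\pi$ about the $x$ axis on the odd sublattice. This leaves $W$ unchanged. Every bond term becomes $-F_iF_j$ times a nonnegative coupling, where $F$ is one of the real matrices

$$\sigma^x,\ i\sigma^y,\ \tau^x,\ i\tau^y,\ S^x,\ iS^y,\ S^z.$$

Up to $h$-independent on-site terms, the $A$-coupling in $H+V_h$ is $\frac J2[(A_i-h_i)-(A_j-h_j)]^2$. Hence Eq. (4) applies to every reflection that cuts the torus through bonds.

The lowest eigenvalue diverges with the gradient of $h$, so a minimizing field exists. Choose one with the fewest bonds on which $h_i\ne h_j$. If there is such a bond, reflect across it. By Eq. (4) both reflected fields are minimizers, and one of them has fewer such bonds. Therefore a constant $h$ is a minimizer. ∎

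Let $\gamma=(\cos k_1+\cos k_2)/2$ and $\gamma_+=\max(\gamma,0)$, and let $\int_k$ denote the normalized Brillouin-zone integral. Take either $B_i=A_i$, or $B_i=-\epsilon_i\tau^z_i$ with $A_i=\epsilon_iS^z_i$. For real, finitely supported $f$, write $B(f)=\sum_if_iB_i$. Define an even signed measure $\nu$ and a function $c_B$ by

$$
{\rm Re}\langle A_iB_j\rangle=\int e^{ik\cdot(i-j)}d\nu(k),\qquad \langle[B(f),[H,B(f)]]\rangle=\int_kc_B(k)|\hat f(k)|^2 .
$$

**Lemma 2.** In a pure phase, $c_B\ge0$, and away from $k=0$ the measure $\nu$ has a density of modulus at most

$$
\frac14\sqrt{\frac{c_B(k)}{J(1-\gamma)}} .\tag{5}
$$

Its atom at $k=0$ is $\Phi_a^2/2$ for $A=B=\sigma^x$, is $m^2$ for $A=B=\epsilon S^z$, and is $-mm_b$ for $A=\epsilon S^z$, $B=-\epsilon\tau^z$.

*Proof.* Apply Lemma 1 to the vector obtained by acting with a local operator $O$ on a ground state. In the infinite-volume limit this gives

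$$
\omega_\infty(O^\dagger[H,O])+\omega_\infty(O^\dagger V_hO)\ge0\tag{6}
$$

for finitely supported $h$. In the GNS representation, Eq. (6) states that $H_{\rm GNS}+V_h\ge0$.

A measurable set of pure phases corresponds to a projection in the commutant. Such a projection commutes with $V_h$. It also commutes with $H_{\rm GNS}$, because $\omega_\infty$ is a ground state [11, Prop. 5.3.19]. Thus Eq. (6) holds after integration over any set of pure phases. Taking countable dense sets of $O$ and $h$, it holds in almost every pure phase. The same is true for the symmetry transforms of $V_h$, so Eq. (6) holds for $\langle\cdot\rangle$.

Let $\mathcal L$ be the positive lattice Laplacian, with symbol $\ell=4(1-\gamma)$. Put $O=1+syB(f)$ with real $s,y$, and replace $h$ by $sh$. The coefficient of $s^2$ in Eq. (6) must be nonnegative:

$$
\frac{y^2}2\int_kc_B|\hat f|^2-2Jy\,{\rm Re}\langle A(\mathcal Lh)B(f)\rangle+\frac J2\int_k\ell|\hat h|^2\ge0 .
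$$

Since $y$ is arbitrary, $c_B\ge0$ and

$$
\Big|\int\ell\,\hat h\hat f\,d\nu\Big|^2\le\frac1{4J}\int_k\ell\hat h^2\int_kc_B\hat f^2 .
$$

By uniform approximation this holds for all continuous, real, even $\hat h,\hat f$. Given a continuous, real, even $\varphi$ supported away from $0$, choose them so that $\ell\hat h\hat f=\varphi$ and $\ell\hat h^2=(c_B+\varepsilon)\hat f^2$. Letting $\varepsilon\downarrow0$ gives Eq. (5).

The atoms follow from ergodicity, since spatial averages in $\omega$ converge to constants. ∎

For $B=A$, Eq. (5) is the usual infrared bound. The mixed case lets us combine the stiffness of $S^z$ with the slow dynamics of the heavy species. We shall need two tabulated integrals [12, Table 1]:

$$
I=\int_k\sqrt{\frac{1+\gamma}{1-\gamma}}<1.4,\qquad \tilde I=\int_k\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}<0.65 .\tag{7}
$$

## 3. Results: Solution of the GP theory and order in the quantum model

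### 3.1 Gross-Pitaevskii theory of the t-J model

By the GP theory of the t-J model we mean the classical energy of the slave-particle fields under the local constraint. This is the energy of product (Gutzwiller) states with arbitrary site probabilities $p=(p_0,p_a,p_b)$. The additional on-site term of KSI, with uniform reference densities, only shifts the chemical potentials, because $n_\alpha^2=n_\alpha$.

Aligned phases are optimal. The energy of a bond whose ends have probabilities $p,q$ is then

$$
\mathcal E(p,q)=D(p,q)-\sum_{\alpha\ne\beta}T_{\alpha\beta}\,g_\alpha g_\beta,\qquad g_\alpha=\sqrt{p_\alpha q_\alpha}.\tag{8}
$$

Here $T$ is symmetric, with $T_{0a}=t_a$, $T_{0b}=t_b$, $T_{ab}=J_{xy}/2$, and

$$
D=\frac{J_z}4(p_a-p_b)(q_a-q_b)-\frac14\sum_{\alpha=a,b}\mu_\alpha(p_\alpha+q_\alpha).
$$

The lattice is bipartite, so a configuration is a ground state exactly when every bond minimizes $\mathcal E$. Hopping across a bond requires holes at both ends. We therefore call a bond *supersolid* if $p_0q_0>0$ and $p\ne q$.

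**Theorem 1.** Let $t_a,t_b>0$.

(a) If a supersolid bond minimizes $\mathcal E$, then so do a uniform condensate and a perfect CB of holes and one species. This remains true when arbitrary symmetric nearest-neighbor density interactions are added to $D$.

(b) For Eq. (1) with $J_z>0$ and $\mu_a=\mu_b$, no GP ground state has a supersolid bond.

Part (a) extends the known marginality of the mean-field SS for one species with nearest-neighbor interactions [13].

*Proof.* (a) Let $(p,q)$ be a supersolid minimizer. If $p_\alpha=0<q_\alpha$, moving a small weight $s$ into $p_\alpha$ gains hopping energy of order $\sqrt s$ at a cost $O(s)$. So $p$ and $q$ have the same support, and we restrict all vectors to it. The ratio $r_\alpha=q_\alpha/p_\alpha$ is not constant.

Using normalization, regard $D$ as a symmetric bilinear form. Define another one by

$$
F(p',q')=D(p',q')-\sum_{\alpha\ne\beta}T_{\alpha\beta}\frac{g_\beta}{g_\alpha}\,p'_\alpha q'_\alpha .
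$$

The arithmetic-geometric mean inequality gives $\mathcal E\ge F$. Equality holds whenever $p'_\alpha q'_\alpha$ is a constant multiple, possibly zero, of $g_\alpha^2$. In particular $F$ is tangent to $\mathcal E$ at $(p,q)$, and so is stationary there. Hence

$$
F(p',q')=\mathcal E_{\min}+F(p'-p,q'-q).\tag{9}
$$

Let $\mathcal T$ be the space of vectors with zero sum, and let $\mathcal N$ be the kernel of $F$ restricted to $\mathcal T$. Stationarity gives $F(\xi,p)=F(\xi,q)=0$ for $\xi\in\mathcal T$, so $q-p\in\mathcal N$.

Define $(Pu)_\alpha=p_\alpha(u_\alpha-p\cdot u)$, and define $Q$ similarly with $q$. Both maps are onto $\mathcal T$. Along the normalized family $p'_\alpha\propto p_\alpha e^{su_\alpha}$, $q'_\alpha\propto q_\alpha e^{-su_\alpha}$ we have $\mathcal E=F$, and so

$$
\mathcal E=\mathcal E_{\min}-s^2F(Pu,Qu)+O(s^3).
$$

Thus $-F(Pu,Qu)$ is a positive semidefinite form in $u$. If $Pu\in\mathcal N$, the form vanishes at $u$, and so does its polarization with any other vector. This gives $Qu\in\mathcal N$.

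With componentwise products, we have

$$Pr=q-p,\qquad Qu=P(ru)-(q\cdot u)Pr.$$

By induction $P(r^n)\in\mathcal N$ for all $n$. By polynomial interpolation $P\varphi(r)\in\mathcal N$ for every function $\varphi$. Equation (9) therefore gives $F(p',q')=\mathcal E_{\min}$ for every probability vector $p'=p\,\varphi(r)$ and every $q'$.

Two such choices also satisfy $\mathcal E=F$. The first is $p'=q'\propto p\sqrt r=g$, a uniform condensate. In the second, $q'$ is a hole and $p'$ is the normalized restriction of $p$ to a level set of $r$ that excludes the hole. The energy is then linear in $p'$, so some pure pair $(\alpha,0)$ with $\alpha\neq0$ is a minimizer.

(b) With $\mu_a=\mu_b=\mu$,

$$
\mathcal E(\alpha,0)=-\frac\mu4>-\frac\mu4-\frac{J_z}8=\frac12\big[\mathcal E(0,0)+\mathcal E(a,b)\big].
$$

So $(\alpha,0)$ is never a minimizer, and (a) gives the claim. ∎

We can now solve the balanced case $t_a=t_b=t$, $\mu_a=\mu_b$, with $J_{xy}<J_z<8t$. A minimizer with holes at both ends is uniform and has $p_a=p_b$. At hole density $\delta$ its bond energy, without the $\mu$-term, is

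$$-2t\delta(1-\delta)-\tfrac14J_{xy}(1-\delta)^2.$$

If instead $p_0=0$, the energy is affine in $q_0$ at a fixed ratio $q_a:q_b$. The end $q_0=1$ was excluded above, so $q_0=0$. The optimum is then the hole-free CB, with energy $-J_z/4$. The tangent from this point to the uniform curve touches it at

$$
\delta_c=\sqrt{\frac{J_z-J_{xy}}{8t-J_{xy}}}.\tag{10}
$$

For $\delta_c\le\delta<1$ the GP ground state is a uniform SF. For $0<\delta<\delta_c$ it separates into that SF and a hole-free CB solid.

With the holes frozen, the symmetric CB modulation first lowers Eq. (8) at $J_z-J_{xy}=4t\delta/(1-\delta)$. At the hole density $\delta=0.3$ of Ref. [1] and $J_{xy}=0$, this is $J_z=12t/7$. By Eq. (10), phase separation has already begun at $J_z=0.72\,t$.

### 3.2 Quantum ground state: Equal masses

We turn to Eq. (2) with $t_a=t_b=t>0$. Define

$$
J_1=4t+V_2+\frac{J_{xy}-U}2,\qquad J_2=J_1+\frac{V_4-J_{xy}}2 .
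$$

Let $w_*$ be the point of $[0,1]$ closest to $(J_z-J_1)/(J_2-J_1)$.

**Theorem 2.** (a) Suppose $J_2>J_1>\max(0,-U)$. There is a constant $C$, independent of $M$ and $J_z$, such that in every pure phase and for $\alpha=a,b$,

$$
\Big|\Phi_\alpha^2-\frac{1-w_*}4\Big|,\quad\Big|m_\alpha^2-\frac{w_*}4\Big|,\quad\Big|m^2-\frac{w_*}4\Big|\ \le\ \frac C{\sqrt M}.\tag{11}
$$

In particular, with $C'=4C(J_2-J_1)$, both species are condensed and both have CB order whenever

$$J_1+C'M^{-1/2}<J_z<J_2-C'M^{-1/2}.$$

(b) If $J_{xy}=0$ and $0\le J_z<-U$, then $m=0$ exactly, for every $M$.

Transferring classical order to large spins by reflection positivity is an established strategy [6,14]. Here we apply it to both orders in the same pure phase.

*Proof.* (a) Introduce the commuting variables $x_i=2\epsilon_i\sigma^z_i$ and $y_i=-2\epsilon_i\tau^z_i$, with values in $[-1,1]$. The spin algebra gives

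$$
(\sigma^x)^2+(\sigma^y)^2=\frac{1-x^2}4+\frac1{2M},\qquad \epsilon S^z=\frac{x+y}4,
$$

$$
(S^x)^2+(S^y)^2=\frac{(1-x^2)(1-y^2)}{16}+O(M^{-1}).
$$

Apply $-F_iF_j\ge-(F_i^2+F_j^2)/2$ to each bond, with $F=\sigma^{x,y},\tau^{x,y},S^{x,y},\epsilon S^z$. This gives $H\ge\sum_i[\mathcal V(x_i,y_i)-O(M^{-1})]$, where

$$
\mathcal V=-t(2-x^2-y^2)-\frac{J_{xy}}8(1-x^2)(1-y^2)-\frac{J_z}8(x+y)^2-\frac U4xy+\frac{V_2}4(x^2+y^2)+\frac{V_4}{16}(x^4+y^4).
$$

Conversely, take a product of spin coherent states with aligned phases and constant mean values $x,y$. Its energy per site is $\mathcal V(x,y)+O(M^{-1})$, since the occupancies are binomial. Neither error term involves $J_z$. Therefore

$$
\langle\mathcal V-\min\mathcal V\rangle=O(M^{-1}).\tag{12}
$$

With $w=(x^2+y^2)/2$ and $d=(x^2-y^2)/2$,

$$
\mathcal V=\mathcal V(0,0)+\frac{J_1-J_z}2w+\frac{J_2-J_1}4w^2+\frac{V_4+J_{xy}}8d^2+\frac{J_z+U}8(x-y)^2 .
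$$

If $J_z\ge J_1$, then $J_z+U\ge J_1+U>0$. Equation (12) then bounds the expectations of $(w-w_*)^2$, $d^2$, and $(x-y)^2$ by $O(M^{-1})$.

If $J_z\le J_1$, the terms in $w$ and $(x-y)^2$ have a nonnegative sum, because $(x-y)^2\le4w$ and $J_1+U>0$. Then $\langle w^2\rangle=O(M^{-1})$.

In both cases, up to errors $O(M^{-1/2})$ that are uniform in $J_z$,

$$
2\langle(\sigma^x)^2\rangle=2\langle(\tau^x)^2\rangle=\frac{1-w_*}4,\qquad\langle(\sigma^z)^2\rangle=\langle(\tau^z)^2\rangle=\langle(S^z)^2\rangle=\frac{w_*}4.\tag{13}
$$

These local moments bound the squared order parameters from above.

For the lower bounds, use Lemma 2 with $B=A$. Each local term of $H$ has degree at most four in the normalized spins, and each commutator supplies a factor $1/M$. Hence $c_B=O(M^{-2})$. Since $(1-\gamma)^{-1/2}$ is integrable in two dimensions,

$$
\Phi_a^2=2\langle(\sigma^x)^2\rangle-O(M^{-1}),\qquad m^2=\langle(S^z)^2\rangle-O(M^{-1}),
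$$

and likewise for $\Phi_b$. The first error is uniform for $J_z\le J_2$. The second is uniform for $J_z\ge J_1$, because $S^z$ commutes with the $J_z$-term. Outside these ranges the corresponding lower bound in Eq. (11) is trivial.

Finally, $m_a^2+m_b^2\ge2m^2$. Together with the upper bounds, this gives the lower bound on each $m_\alpha^2$.

(b) We use Lieb's spin reflection positivity in the manner of Kubo and Kishi [15]. Let $\Gamma_{ij}=J_z/4$ for neighbors, $\Gamma_{ii}=-U$, and $\Gamma_{ij}=0$ otherwise. Then

$$
H=K\otimes1+1\otimes K+\frac12\sum_{ij}\Gamma_{ij}(\sigma^z_i-\tau^z_i)(\sigma^z_j-\tau^z_j),
$$

where the tensor factors are now the two species and $K$ is real. The lowest eigenvalue of $\Gamma$ is $\Gamma_0=-U-J_z>0$, with eigenvector $\epsilon$.

Replace $\sigma^z_i$ by $\sigma^z_i-s\epsilon_i$ in the last sum. Apply Eq. (4) with $C_l=[\sqrt\Gamma(\sigma^z-s\epsilon)]_l$ and $D_l=[\sqrt\Gamma\tau^z]_l$, absorbing their squares into the one-species terms. Both reflected Hamiltonians equal $H$, so the shift cannot lower the ground-state energy. Evaluating its energy per site in a pure phase gives $\Gamma_0(s^2/2-2sm)\ge0$ for all real $s$. Hence $m=0$. ∎

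The large-$J_z$ end is covered by known results. At fixed $M$, the operator $H/J_z$ is a small finite-range perturbation of a classical antiferromagnet with two symmetry-related ground states and a Peierls condition. Quantum Pirogov-Sinai theory [16] then yields two CB ground states with exponentially decaying truncated correlations and no condensate.

For $J_{xy}=0$, $-J_1<U<0$, $V_4>0$, and $M$ large but finite, one Hamiltonian thus shows all three phases of Ref. [1]. It is a two-component SF with $m=0$ for $J_z<-U$, a SS with two condensates on most of $(J_1,J_2)$, and a CB solid for large $J_z$. The SS itself also occurs for $J_{xy}>0$ and for repulsive $U$.

### 3.3 Quantum ground state: Hard-core bosons of different masses

For different masses, neither large occupancy nor the quartic term is needed.

**Theorem 3.** Let $M=1$. The following hold in every pure phase.

(a) If $t_a>0$ and $3J_z+2|U|+10J_{xy}\le t_a/3$, then $\Phi_a>1/20$. The same holds with $a$ replaced by $b$.

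(b) If $U\ge0$, $J_z>0$, and $J_z\ge32(t_b+J_{xy})$, then $-mm_b>1/200$, whatever the value of $t_a$.

(c) Consequently, condensation and CB order coexist for $U\ge0$, $J_z>0$, and

$$
32(t_b+J_{xy})\le J_z\le\frac{t_a}{10}-U.\tag{14}
$$

For fixed $t_a,J_z,U$ in this range and sufficiently small $t_b+J_{xy}$, the condensed species has CB order as well: $m_a\ne0$.

*Proof.* For neighbors $i,j$, put

$$
e=\langle\sigma^x_i\sigma^x_j\rangle=\langle\sigma^y_i\sigma^y_j\rangle,\quad z=-\langle\sigma^z_i\sigma^z_j\rangle,\quad u=\langle\sigma^z_i\tau^z_j\rangle,\quad v=-\langle\sigma^z_i\tau^z_i\rangle .
$$

Each has modulus at most $1/4$. Also put $X=\langle S^x_iS^x_j+S^y_iS^y_j\rangle$, so that $|X|\le1/2$.

The scalar product of a spin $1/2$ with the sum of four others is at least $-3/2$ [17]. After a $\pi$ rotation of the central spin about $z$, this gives the first inequality below. The second is $\vec\sigma_i\cdot\vec\sigma_j\le1/4$:

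$$
2e+z\le\tfrac38,\qquad2e-z\le\tfrac14.\tag{15}
$$

(a) We use the nearest-neighbor sum rule of Ref. [7]. As a trial state, polarize every $\vec\sigma_i$ along $x$ and keep the reduced state of the $b$ atoms. Comparing energies per bond gives

$$
4t_ae+\frac{J_z}4z+\frac{J_z}2u+\frac U2v+J_{xy}X\ge\frac{t_a}2-\frac{J_{xy}}8 .
$$

Hence

$$
e\ge\frac18-\eta,\qquad\eta=\frac{3J_z+2|U|+10J_{xy}}{64t_a}\le\frac1{192}.
$$

Equation (15) then gives $z\le e+3\eta$.

For $B=\sigma^x$, the double commutator is

$$
c_B=8t_a(e+\gamma z)+J_z(z+\gamma e+u)+Uv+2J_{xy}X-2\gamma J_{xy}\langle\sigma^z_i\sigma^z_j(b_i^\dagger b_j+{\rm h.c.})\rangle .
$$

Terms that change a particle number have dropped out by phase averaging. The terms after the first sum to at most

$$\tfrac34J_z+\tfrac14|U|+\tfrac32J_{xy}\le16t_a\eta.$$

For $\gamma\ge0$ we therefore have

$$
c_B\le8t_a(e+\gamma z+2\eta)\le8t_a(1+\gamma)\big(e+\tfrac52\eta\big).
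$$

Since $\nu\ge0$ and $e=\int\gamma\,d\nu$, Lemma 2 gives

$$
\frac{\Phi_a^2}2\ge e-\frac{\tilde I}2\sqrt{e+\tfrac52\eta}.
$$

The right side increases with $e$ in the allowed range. It is smallest at $e=1/8-\eta$ with $\eta=1/192$. Thus

$$
\frac{\Phi_a^2}2\ge\frac{23}{192}-0.325\sqrt{\frac{17}{128}}>0.0013,
$$

which implies $\Phi_a>1/20$.

(b) Let $\kappa=t_b\langle b_i^\dagger b_j+{\rm h.c.}\rangle+J_{xy}X$. Equation (15), applied to $\vec\tau$, bounds the hopping expectation by $5/8$. So

$$\kappa\le\tfrac58(t_b+J_{xy})<J_z/50.$$

Take $A=\epsilon S^z$ and $B=-\epsilon\tau^z$. Only terms that move a $b$ atom contribute to the double commutator, and $c_B=4\kappa(1+\gamma)$. The large amplitude $t_a$ does not appear. Since $\langle A_iB_i\rangle=(1/4+v)/2$, Lemma 2 gives

$$
-2mm_b=m_b^2-m_am_b\ge\frac14+v-I\sqrt{\frac\kappa{J_z}}.\tag{16}
$$

It remains to bound $v$ from below. Put $\lambda=(U+J_z)/2$ and use $(S^z)^2=1/8-\sigma^z\tau^z/2$. Up to a constant,

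$$
H=G+2\lambda\sum_i\sigma^z_i\tau^z_i+H_1,
$$

$$
G=\sum_{\langle ij\rangle}\Big[-t_a(a_i^\dagger a_j+{\rm h.c.})+\frac{J_z}8(\sigma^z_i+\sigma^z_j-\tau^z_i-\tau^z_j)^2\Big].
$$

Here $H_1$ consists of the $t_b$- and $J_{xy}$-terms, and has energy $-2\kappa$ per site.

Let $G_a$ be $G$ with the $\tau^z$ deleted. Let $g(\lambda)$ be the ground-state energy per site of $G_a-\lambda\sum_i\epsilon_i\sigma^z_i$. This function is even and concave, so $g(\lambda)\le g(0)$.

The operator $G$ conserves every $\tau^z_i$. For each configuration of these variables, apply Lemma 1 to the single species $a$, with $A_i=\epsilon_i\sigma^z_i$ and $h_i=\epsilon_i\tau^z_i$. It shows that the energy per site of $G$ is at least $g(0)$ in any state.

On the other hand, a trial state with $\tau^z_i=-\epsilon_i/2$ has zero expectation of $H_1$ and attains total energy $g(\lambda)$ per site. Therefore $g(0)-2\lambda v-2\kappa\le g(\lambda)$, that is,

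$$
v\ge\frac{g(0)-g(\lambda)}{2\lambda}-\frac{2\kappa}{J_z}.\tag{17}
$$

In particular $v\ge-0.04$. The right side of Eq. (16) is then at least $0.21-1.4/\sqrt{50}>0.01$.

(c) Equation (14) implies the hypotheses of (a) and (b). Since $m_b^2\le1/4$, Eqs. (16) and (17) also give

$$
-m_am_b\ge\frac{g(0)-g(\lambda)}{2\lambda}-\frac{2\kappa}{J_z}-I\sqrt{\frac\kappa{J_z}} .
$$

The first term is independent of $t_b$ and $J_{xy}$, so it suffices to show that it is positive.

Let $K_0$ be the expectation of $a_i^\dagger a_j+{\rm h.c.}$ in a lattice-symmetric ground state of $G_a$. Comparison with the polarized state gives $K_0\ge1/2-J_z/(16t_a)>0$. Cover the lattice by disjoint bonds with $i$ even, and apply $\exp[\frac\theta2(a_i^\dagger a_j-a_j^\dagger a_i)]$ on each. This produces a staggered density $\frac12K_0\sin\theta$ per site. The energy of $G_a$ rises by only $O(\theta^2)$ per site, since the first-order change vanishes in a ground state. A small $\theta>0$ gives $g(\lambda)<g(0)$. ∎

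At $U=J_{xy}=0$ the window (14) is open when $t_a>320\,t_b$. We have not optimized the constants. The state is of the type seen in Ref. [4], where the heavy species drives the modulation of the light one. In Theorem 2, by contrast, the two species play identical roles.

### 3.4 Finite temperature

In two dimensions there is no condensate at $T>0$. On the cubic lattice the SS survives.

**Corollary.** Consider Eq. (2) on the cubic lattice, with $W$ multiplied by $3/2$. Assume the hypotheses of Theorem 2(a), with $J_1<J_z<J_2$ and $M$ sufficiently large. Then there is a $T_0>0$ such that, for $T<T_0$, the Gibbs expectations of

$$
N^{-2}\sum_{ij}a_i^\dagger a_j,\qquad N^{-2}\sum_{ij}b_i^\dagger b_j,\qquad N^{-2}\sum_{ij}\epsilon_i\epsilon_jS^z_iS^z_j
$$

stay bounded away from zero as $N\to\infty$.

*Proof.* The on-site function in the proof of Theorem 2 becomes $\frac32\mathcal V$. The entropy per site is at most $2\ln(M+1)$, so the right side of Eq. (12) gains a term $O(T\ln(M+1))$.

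The reflection structure in Lemma 1 also gives the positive-temperature infrared bound of Dyson, Lieb, and Simon [6,12]. For $B=A$ it bounds the structure factor at $k\ne0$ by

$$
\frac12\sqrt{\frac{c_B(k)}{J\ell(k)}}+\frac T{J\ell(k)},\qquad\ell(k)=2\sum_{n=1}^3(1-\cos k_n).
$$

In three dimensions this integrates to $O(M^{-1})+O(T)$. The three expectations are therefore arbitrarily close to $(1-w_*)/4$, $(1-w_*)/4$, and $w_*/4$ if we take first $M$ large and then $T$ small. ∎

## 4. Conclusion

We have examined the $J_z$-driven supersolid of Ref. [1] without assuming a density pattern for either atoms or holes. In the GP theory of the strictly constrained t-J model it is absent. In the balanced case it is replaced by phase separation at the boundary (10).

When the species may share sites, the SS exists in the full quantum ground state. For equal masses it has two condensates, and its order parameters obey Eq. (11). For hard-core bosons of different masses, condensation and CB order coexist throughout the window (14). Both statements hold in individual pure phases, so phase separation cannot account for them.

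Three questions are not settled here. We have not treated the doped quantum t-J model, to which our reflection argument does not apply. We have not computed the smallest $M$ that supports the equal-mass SS. Nor have we determined the order of the transitions at finite $M$.
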